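\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The Exact Range of Iterative Belief Centrality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chaudhuri, Jackson, Sarangi, and Tzavellas show that agents who are uncertain about their network act according to Iterative Belief Centrality, provided that peer effects are weaker than the reciprocal of the largest possible degree. For any finite set of possible networks, we determine how strong peer effects can be if this is to hold under all common priors and information structures. Under complements, the threshold is the reciprocal of a weighted $\ell_p$ numerical radius, minimized over both the weights and the exponent $p$. Above it, some finite information structure has no equilibrium. In an example with $n$ agents the threshold has order $n^{-1/3}$, while the degree bound gives order $n^{-1}$ and weighted contraction and monotonicity conditions give at most order $n^{-1/2}$. We also find the range under substitutes, and the threshold for uniqueness when agents may be inactive.

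\medskip
\noindent\textbf{JEL Classifications:} C72, D82, D85

\noindent\textbf{Keywords:} Network Games, Network Uncertainty, Higher-Order Beliefs, Common Prior, Numerical Range
\end{abstract}

\section{Introduction}

People decide how much to study, invest, or participate while seeing only a small part of the network around them. An analyst may be able to list the networks that could have formed, and may be confident that people see their own links. She can rarely describe their prior or the other signals they receive. This matters because peer effects travel through beliefs as well as through links. Expectations can contain a feedback loop that is absent from every network that could be realized.

\citet{cjst}, henceforth CJST, study the linear-quadratic game on an uncertain, weighted, directed network. Their Theorem 1 expresses the unique equilibrium as a discounted sum of expected walks, which they call \emph{Iterative Belief Centrality}. It applies to every prior and information structure, and it assumes $|\kappa|d^*<1$, where $\kappa$ is the strength of peer effects and $d^*$ is the largest row sum of any possible network. With complete information and complements, it is enough that $\kappa$ times the spectral radius be below one. The two conditions can be far apart.

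In this paper we find the exact threshold. We associate a number $\Lambda\le d^*$ with the set of possible networks and with whatever agents are sure to observe. Its definition involves no priors and no type spaces. If $|\kappa|\Lambda<1$, Iterative Belief Centrality converges under every prior and information structure. It is then the unique equilibrium under complements. Under substitutes it is always the unique equilibrium if and only if an explicit system of linear inequalities is feasible. If $|\kappa|\Lambda>1$, any full-support prior can be combined with finitely many signals so that the centrality diverges, and under complements no equilibrium exists.

The number $\Lambda$ measures the feedback in the worst possible network in a weighted $\ell_p$ geometry, with the weights and the exponent chosen as favorably as possible. Two exponents are familiar. The limit $p\to\infty$ gives contraction conditions such as that of CJST, and $p=2$ gives monotonicity conditions. We show that these can both miss the threshold by a power of the population size, and that no interval of exponents can be left out. The main step is the converse: if the condition fails for every exponent, then there is a finite common-prior type space on which beliefs amplify without bound.

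Two further results mark the limits of such a characterization. First, the critical value $\kappa=1/\Lambda$ may or may not belong to the range. In a family of unweighted examples indexed by an integer $M$, it belongs exactly when $M$ is not a power of two. Second, suppose that agents observe their own links and nothing else. Then $\Lambda$ still gives the threshold if link weights may be perturbed slightly, while for exactly specified weights the threshold is NP-hard to compute.

\subsection*{Related Literature}

Under complete information, \citet{bcz} relate equilibrium to the largest eigenvalue of the network and \citet{bkd} to the lowest. \citet{nl} and \citet{po} treat directed networks using $P$-matrices and variational inequalities.

Apart from CJST, the closest work is \citet{ui} and \citet{mu}. Extending \citet{radner} and \citet{rosen}, Ui proves uniqueness of Bayesian equilibrium when the Jacobian of the payoff gradient is negative definite in each state. This is the case $p=2$ of our sufficient condition, and we use his idea of integrating a state-by-state inequality against the common prior. Miyashita and Ui consider a known interaction kernel. They show that a bound on its numerical range is sufficient for uniqueness under all information structures, and necessary when interactions are undirected. Our results concern networks that are both directed and uncertain. There, quadratic conditions are not necessary even with the best weights. For a fixed finite information structure, \citet{lmo} prove generic existence and uniqueness. The operator that combines links with beliefs is a version of the interaction structure of \citet{gm}.

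Asking what holds for all information beyond a given minimum follows \citet{bm13,bm16}. Our type spaces have many levels, as in \citet{rub} and \citet{km}, and \citet{ot} use duality to build such spaces for binary-action games. Numerical ranges in normed spaces go back to \citet{lumer}. We pass from solutions at each exponent to one finite type space through P\'olya's theorem. This follows the local--global principles for positive polynomial solutions of linear systems in \citet{emt} and \citet{dong}; we prove the version we need.

Section \ref{sec:model} sets out the model. Section \ref{sec:range} gives the threshold and an example. Section \ref{sec:subs} allows inactive agents, Section \ref{sec:first} treats first-order information, and Section \ref{sec:con} concludes. All proofs are in the appendices.

\section{Model}
\label{sec:model}

We use the model of CJST with the general information structures of their Section 6.

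\subsection{Networks and Payoffs}

The agents are $N=\{1,\dots,n\}$, with $n\ge2$. The possible networks form a finite nonempty set $\G$ of nonnegative $n\times n$ matrices with zero diagonal. Row $i$ of $\g\in\G$ is $\g_i$, and $d^*=\max_{\g,i}\sum_jg_{ij}$. Agent $i$ chooses $a_i\ge0$ and receives
\begin{equation}
a_i-\frac c2a_i^2+\lambda a_i\sum_jg_{ij}a_j,
\label{eq:payoff}
\end{equation}
where $c>0$. Put $\kappa=\lambda/c$. We write $\rho(\cdot)$ for the spectral radius.

\subsection{Types and Information}

The analyst knows that agent $i$ observes at least a \emph{view} $v_i(\g)$. Here $v_i$ maps $\G$ onto a set $V_i$. The sets $V_i$ are disjoint, and $V$ is their union. The leading case is that of \emph{row views}, $v_i(\g)=(i,\g_i)$. A view could also be a degree, a larger neighborhood, or nothing beyond the agent's name.

An \emph{environment} consists of disjoint finite type sets $T_i$ and a common prior $P$ on $\G\times\prod_iT_i$. Every type has positive probability and determines the agent's view: there is a map $v(\cdot)$ with $v(t_i)=v_i(\g)$ on the support of $P$. Let $S=\bigcup_iT_i$. Each prior and information structure in the baseline model of CJST is an environment for row views.

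\subsection{Equilibrium}

The \emph{belief operator} of an environment is the matrix $B$ on $\R^S$ given by
\[
(Bx)(t_i)=\E\Big[\sum_jg_{ij}\,x(t_j)\ \Big|\ t_i\Big].
\]
An equilibrium is a vector $a\in\R^S_+$ with $a=(c^{-1}\one+\kappa Ba)^+$, where $x^+$ is the coordinatewise positive part. When agents know their rows, $(B^s\one)(t_i)$ is the expected-walk term $\beta^{(s)}_{i,t_i}$ of CJST. Iterative Belief Centrality is therefore
\begin{equation}
c^{-1}\sum_{s=0}^\infty\kappa^sB^s\one .
\label{eq:ibc}
\end{equation}
We say that \emph{the representation holds} if this series converges and its sum is the unique equilibrium. Within one environment, standard Perron--Frobenius arguments settle when it does.

\begin{lem}
\label{lem:one}
The series \eqref{eq:ibc} converges if and only if $|\kappa|\rho(B)<1$. In that case the representation holds if and only if the sum is nonnegative. If $\kappa\rho(B)\ge1$, there is no equilibrium.
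\end{lem}

The difficulty is that $B$ depends on the unknown environment, and its dimension is unbounded.

\section{Equilibrium Range and Analysis}
\label{sec:range}

\subsection{The Threshold}

Environments, belief operators, and the following definitions make sense for any finite set $\G$ of real matrices with zero diagonal. We call such a set a \emph{signed family}.

Draw an arrow $v_i(\g)\to v_j(\g)$ whenever $\g\in\G$ and $g_{ij}\ne0$. A \emph{class} is a strongly connected component of this graph on $V$ that contains an arrow. For a class $C$, let $N_C(\g)=\{i:v_i(\g)\in C\}$. A \emph{pattern} is a pair $(\g,x)$, where $\g\in\G$ and $x\in\R^n$ is nonzero and vanishes outside $N_C(\g)$. When $\g$ is understood and $w$ is a function on views, we write $w_i$ for $w(v_i(\g))$. We also write $x^{\langle p-1\rangle}=\sgn(x)|x|^{p-1}$ for real $x$.

For $1<p<\infty$ and $w:C\to(0,\infty)$, define
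\begin{equation}
\nu_C(p,w)=\max_{(\g,x)}\
\frac{\sum_{i\in N_C(\g)}w_i\,x_i^{\langle p-1\rangle}(\g x)_i}{\sum_{i\in N_C(\g)}w_i\,|x_i|^p},
\label{eq:nu}
\end{equation}
where the maximum is over patterns. For nonnegative networks this is the largest weighted $\ell_p$ numerical radius of a network restricted to $C$. Set
\[
\Lambda_C=\inf_{1<p<\infty}\ \inf_{w}\ \nu_C(p,w),
\qquad
\Lambda=\Lambda(\G)=\max_C\Lambda_C,
\]
with $\Lambda=0$ if there is no class. Taking $x$ to be a coordinate vector shows that $\nu_C\ge0$.

\begin{thm}
\label{thm:main}
Fix the possible networks $\G$ and the views.
\begin{enumerate}
\item[(i)] If $\kappa\ge0$ and $\kappa\Lambda<1$, the representation holds in every environment.
\item[(ii)] If $\kappa<0$ and $|\kappa|\Lambda<1$, the series \eqref{eq:ibc} converges in every environment. The representation holds in every environment if and only if there are functions $0\le\underline a\le\overline a$ on $V$ such that, for all $\g\in\G$ and $i\in N$,
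\begin{equation}
\underline a_i\le1+\kappa\sum_jg_{ij}\overline a_j,
\qquad
\overline a_i\ge1+\kappa\sum_jg_{ij}\underline a_j .
\label{eq:lp}
\end{equation}
\item[(iii)] If $|\kappa|\Lambda>1$, every full-support distribution on $\G$ is the marginal of an environment in which \eqref{eq:ibc} diverges. If also $\kappa>0$, that environment has no equilibrium.
\end{enumerate}
\end{thm}

The next lemma relates $\Lambda$ to familiar bounds and shows that it is found by convex minimization. In it, $i$ and $j$ range over $N_C(\g)$.

\begin{lem}
\label{lem:bounds}
(i) For a signed family, a class $C$, and positive functions $h,w$ on $C$,
\[
\nu_C(p,wh^{-p})\le\Big(1-\frac1p\Big)\max_{\g,i}\sum_j|g_{ij}|\frac{h_j}{h_i}
+\frac1p\max_{\g,j}\sum_i|g_{ij}|\frac{w_ih_j}{w_jh_i}.
\]
Consequently,
\begin{equation}
\Lambda_C\le\max_{\g,i}\sum_j|g_{ij}|\frac{h_j}{h_i}
\qquad\text{and}\qquad
\Lambda_C\le\max_{\g,j}\sum_i|g_{ij}|\frac{w_i}{w_j}.
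\label{eq:rowcol}
\end{equation}
(ii) If the networks are nonnegative, $\theta=1/p$, and $w=e^{-py}$, then
\begin{equation}
\nu_C(p,w)=\max_{\g}\ \max_{z\in\Delta(N_C(\g))}\ \sum_{i,j}g_{ij}\,e^{y_j-y_i}z_i^{1-\theta}z_j^{\theta}.
\label{eq:convex}
\end{equation}
The sum is concave in $z$, and the maximum is jointly convex in $(\theta,y)$.
\end{lem}

Taking $h=1$ gives $\Lambda\le d^*$. If $\kappa<0$ and $|\kappa|d^*<1$, then $\underline a=0$ and $\overline a=1$ solve \eqref{eq:lp}. Theorem \ref{thm:main} thus contains Theorem 1 of CJST.

Condition \eqref{eq:lp} is needed to keep actions nonnegative. On a known star with $m$ leaves, for instance, \eqref{eq:ibc} converges for $|\kappa|<m^{-1/2}$, but it is then negative at the center if $\kappa<-1/m$.

\subsection{The Largest Feedback That Beliefs Can Generate}

Say that a square matrix $A$ \emph{amplifies at rate} $r>0$ if some $x\neq0$ satisfies $x(t)(Ax)(t)\ge r\,x(t)^2$ for every coordinate $t$. Let $\chi(A)$ be the supremum of these rates, or zero if there are none. Theorem \ref{thm:main} rests on the following identity.

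\begin{thm}
\label{thm:dual}
For every signed family and any views, $\sup\chi(B)=\Lambda(\G)$, where the supremum is over all environments. If the networks are nonnegative, then $\chi(B)=\rho(B)$, so that
\[
\sup\rho(B)=\Lambda(\G).
\]
The suprema are unchanged if the marginal on $\G$ is fixed at any full-support distribution.
\end{thm}

To see where the exponent comes from, suppose that Nature draws a pattern $(\g,x)$ and a scale $q^\ell$, and tells agent $i$ only her view and the number $q^\ell x_i$. She cannot tell whether she has a large role at a small scale or a small role at a large scale. If the probability of level $\ell$ is proportional to $q^{-p\ell}$, her posterior tilts each role by $|x_i|^p$. Each exponent thus describes one way of spreading probability across scales. A finite type space that amplifies turns out to require amplification at every exponent. The theorem shows that there is no other obstacle.

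For undirected networks the formula simplifies. Taking $p=2$ and $w=1$ gives $\Lambda\le\max_{\g}\rho(\g)$, and complete information gives the reverse inequality. This case is within reach of the condition in \citet{ui}. Directed networks behave differently.

\subsection{An Example}

Fix integers $m,d\ge2$ and let $n=\max\{m,d\}+3$. Consider two directed, unweighted networks.
\begin{itemize}
\item In a \emph{funnel}, $m$ leaves each link to a center, and the center links to a sink.
\item In a \emph{fan}, a root links to a hub, the hub links to $d$ tips, and each tip links to a common sink.
\end{itemize}
There are no other links. Let $\G_{m,d}$ consist of all relabelings of the two networks, with row views. Call an agent \emph{ordinary} if she has exactly one outgoing link. Her row does not reveal whether she is a leaf, a center, a root, or a tip.

Every network is acyclic, so under complete information an equilibrium exists for all $\kappa>0$. Beliefs can close a loop. Let $m=d=4$ and $c=1$, make the two shapes equally likely, and assign labels uniformly. Tell each leaf and tip that she is ``low,'' and each center and root that she is ``high.'' Sinks play $1$, and the other first-order conditions are
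\[
a_{\rm low}=1+\tfrac\kappa2(a_{\rm high}+1),\qquad
a_{\rm high}=1+\tfrac\kappa2(a_{\rm hub}+1),\qquad
a_{\rm hub}=1+4\kappa\,a_{\rm low}.
\]
The gain around the loop is $\kappa^3$, so equilibrium fails at $\kappa=1$. The next result gives $\Lambda(\G_{4,4})=1$, so no environment makes it fail earlier. The bound of CJST is $\kappa<1/4$.

\begin{prop}
\label{prop:example}
The family $\G_{m,d}$ has a single class $C$. With $\eta(\theta)=\theta^\theta(1-\theta)^{1-\theta}$,
\[
\min_w\nu_C(1/\theta,w)=L(\theta):=\max\Big\{m^\theta\eta(\theta),\ \sqrt{d^{1-\theta}\eta(\theta)}\Big\},
\qquad 0<\theta<1 .
\]
\end{prop}

Since $\frac12\le\eta\le1$, the case $m=d=n-3$ gives
\[
\tfrac12m^{1/3}\le\Lambda\le m^{1/3}.
\]
By comparison, $d^*=m$. The best weighted monotonicity bound is $L(1/2)\ge\frac12m^{1/2}$. By Lemma \ref{lem:bounds}(i), every weighted row-sum bound is at least $L(0+)=m^{1/2}$, and every weighted column-sum bound is at least $L(1-)=m$.

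Now fix $\theta_0\in(0,1)$ and take $d=\lceil m^{2\theta_0/(1-\theta_0)}\rceil$. As $m\to\infty$, the ratio $\log L(\theta)/\log m$ converges uniformly to $\max\{\theta,\theta_0(1-\theta)/(1-\theta_0)\}$, whose only minimizer is $\theta_0$. Omitting any open interval of exponents from the definition of $\Lambda$ can therefore change its value by an unbounded factor.

The same networks show that neither ``$\kappa\Lambda<1$'' nor ``$\kappa\Lambda\le1$'' describes the range in all cases.

\begin{prop}
\label{prop:end}
Let $M\ge2$ be an integer, $m=2M$, and $d=M^2$. Then $\Lambda(\G_{m,d})=\sqrt{M/2}$. At $\kappa=1/\Lambda$, the representation holds in every environment if and only if $M$ is not a power of two.
\end{prop}

\section{Substitutes and Inactive Agents}
\label{sec:subs}

Under substitutes, equilibrium can remain unique after some types become inactive or the series diverges. As in the complete-information analysis of \citet{nl}, an exact condition is available once stand-alone returns may vary. Replace the first term of \eqref{eq:payoff} by $b(t_i)a_i$, where $b\in\R^S_+$. Equilibrium now means $a=(c^{-1}b+\kappa Ba)^+$. Let $\Lambda^-=\Lambda(-\G)$, where $-\g$ carries the same views as $\g$.

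\begin{thm}
\label{thm:subs}
Let $\kappa<0$.
\begin{enumerate}
\item[(i)] If $|\kappa|\Lambda^-<1$, there is a unique equilibrium $a$ for every environment and every $b$. On the set $J$ of types with $a(t)>0$,
\begin{equation}
a_J=c^{-1}\int_0^\infty e^{-u}\sum_{s=0}^\infty\frac{(\kappa u)^s}{s!}B_J^s\,b_J\,du,
\label{eq:borel}
\end{equation}
where $B_J$ is the principal submatrix of $B$ on $J$.
\item[(ii)] If $|\kappa|\Lambda^->1$, every full-support distribution on $\G$ is the marginal of an environment that has at least two equilibria for some $b\in\R_+^S$.
\end{enumerate}
\end{thm}

For $b=\one$, formula \eqref{eq:borel} is the Borel sum of Iterative Belief Centrality among the active types. Replacing $x$ by $|x|$ in \eqref{eq:nu} shows that $\Lambda^-\le\Lambda$. For undirected networks, $\Lambda^-$ is the largest absolute value of a lowest eigenvalue, again by taking $p=2$ and comparing with complete information. Part (i) covers the payoffs \eqref{eq:payoff}. Part (ii) uses the freedom to choose $b$, and we do not claim it for $b=\one$.

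\section{First-Order Information}
\label{sec:first}

The environments in Theorem \ref{thm:main}(iii) give agents signals beyond their views. Much of the analysis in CJST assumes \emph{first-order information}, under which a type is exactly the agent's row. This restriction does not move the threshold unless link weights are specified exactly. An \emph{$\varepsilon$-perturbation} of $\G$ is a finite set of networks, each obtained from a member of $\G$ by multiplying its rows by numbers in $[1,1+\varepsilon]$.

\begin{prop}
\label{prop:first}
Let $\kappa>0$, compute $\Lambda$ with row views, and assume first-order information. If $\kappa\Lambda<1$, then for all small $\varepsilon$ the representation holds for every prior on every $\varepsilon$-perturbation of $\G$. If $\kappa\Lambda>1$, then for every $\varepsilon>0$ some prior on some $\varepsilon$-perturbation admits no equilibrium.
\end{prop}

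With no perturbations and no further signals, the problem becomes intractable.

\begin{prop}
\label{prop:hard}
From a graph with $m$ vertices and clique number $\omega$, one can construct in polynomial time $m$ unweighted networks on $3m+1$ agents such that, under first-order information, the maximum of $\rho(B)$ over priors is $(1-1/\omega)^{1/4}$. Computing this maximum is therefore NP-hard.
\end{prop}

\section{Concluding Remarks}
\label{sec:con}

The common prior limits how much feedback beliefs can add to a network. We have shown that weighted $\ell_p$ inequalities, imposed one network at a time, capture this limit exactly. They determine whether Iterative Belief Centrality describes behavior in all environments for every $\kappa$ other than $\pm1/\Lambda$. At those two values, the proof gives conclusions (i) and (ii) of Theorem \ref{thm:main} if no environment attains $\rho(B)=\Lambda$, and conclusion (iii) otherwise. We have not given a general test for attainment, and Proposition \ref{prop:end} shows that any such test must be sensitive to arithmetic. It also remains to find how many signals are needed to approach the threshold.

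\section*{Appendix A. Proofs of Theorems}

We prove Theorem \ref{thm:dual} first. The lemmas are proved independently in Appendix B.

\subsection*{Proof of Theorem \ref{thm:dual}}

\textbf{Upper bound.} For a strongly connected component $C$, let $S_C$ be the set of types whose view lies in $C$. Let $C$ be a class and let $y\in\R^S$ vanish outside $S_C$. In each state of positive probability, either $(y(t_i))_{i\in N}$ is zero or it forms a pattern with the realized network. Apply \eqref{eq:nu} in each state, take expectations, and condition the $i$th summand on $t_i$. This gives
\begin{equation}
\sum_{t\in S_C}P(t)\,w(v(t))\,y(t)^{\langle p-1\rangle}(By)(t)
\le\nu_C(p,w)\sum_{t\in S_C}P(t)\,w(v(t))\,|y(t)|^p .
\label{eq:key}
\end{equation}

Suppose that $B$ amplifies at rate $r>0$, with vector $x$. Among the components $C$ for which $x$ is nonzero on $S_C$, choose one from which no other such component can be reached. Let $y$ equal $x$ on $S_C$ and zero elsewhere. An entry $B(t,t')$ is nonzero only if $v(t)\to v(t')$, so $By=Bx$ on $S_C$. Hence $y(t)(By)(t)\ge r\,y(t)^2$ for all $t$. Since $r>0$, the component $C$ contains an arrow and is a class. Multiply by $P(t)w(v(t))|y(t)|^{p-2}$ wherever $y(t)\neq0$, and sum. By \eqref{eq:key}, $r\le\nu_C(p,w)$ for all $p$ and $w$. Thus $\chi(B)\le\Lambda$.

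\medskip
\noindent\textbf{Lower bound.} There is nothing to prove if $\Lambda=0$. Otherwise fix a class $C$ and $0<r<\Lambda_C$. We construct an environment that amplifies at rate $r$.

For a pattern $k=(\g,x)$ and any $p\in\R$, define $A_k(p)\in\R^C$ as follows. For each $i$ with $x_i\ne0$, its coordinate $v_i(\g)$ is
\begin{equation}
|x_i|^p\Big(\frac{(\g x)_i}{x_i}-r\Big).
\label{eq:surplus}
\end{equation}
All other coordinates are zero. We call $|x_i|$ the \emph{base} of this term and the bracket its \emph{coefficient}. We write $A\gg0$ if every coordinate of $A$ is positive, and $e_i$ for the $i$th coordinate vector.

\medskip
\noindent\emph{Step 1. For each $p\in\R$, some finite nonnegative combination of the $A_k(p)$ is $\gg0$.}

Suppose not. Separating the convex cone generated by these vectors from the open positive orthant gives a nonzero $w\in\R_+^C$ with
\begin{equation}
w\cdot A_k(p)\le0\qquad\text{for every pattern }k.
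\label{eq:sep}
\end{equation}
Take an arrow $v=v_i(\g)\to v'=v_j(\g)$ inside $C$, with $g_{ij}\neq0$. For $\varepsilon>0$, consider
\begin{equation}
x=\varepsilon e_i+\sgn(g_{ij})e_j .
\label{eq:edge}
\end{equation}
For this pattern \eqref{eq:sep} reads
\[
w(v)\,\varepsilon^{p-1}\big(|g_{ij}|-r\varepsilon\big)+w(v')\big(\varepsilon\sgn(g_{ij})g_{ji}-r\big)\le0 .
\]
Taking $\varepsilon$ small shows that $w(v)>0$ implies $w(v')>0$. By strong connectivity, $w\gg0$. Letting $\varepsilon\to0$ then shows that $p\ge1$.

If $p>1$, then \eqref{eq:sep} says that $\nu_C(p,w)\le r$, a contradiction. If $p=1$, fix $\g$ and $j\in N_C(\g)$, and apply \eqref{eq:sep} to $x=e_j+\varepsilon\sum_{i\in N_C(\g)}\sgn(g_{ij})e_i$. As $\varepsilon\to0$ we obtain $\sum_{i\in N_C(\g)}w_i|g_{ij}|\le rw_j$. The second bound in \eqref{eq:rowcol} gives $\Lambda_C\le r$, again a contradiction.

\medskip
\noindent\emph{Step 2. Two fixed combinations cover all large $|p|$.}

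For each $v\in C$, choose an arrow from $v$ inside $C$. Let $k_v^-$ be the pattern \eqref{eq:edge} with $\varepsilon<\min\{1,|g_{ij}|/r\}$, and put $A^-=\sum_{v\in C}A_{k_v^-}$. In coordinate $v$ of $A^-$, the term from $k_v^-$ has a positive coefficient and a base below $1$. Every other term has base $1$.

For the other direction, define a continuous map on $\R_+^C$ by
\[
(\Phi h)(v)=\max_{\g:\,v_i(\g)=v}\ \sum_{j\in N_C(\g)}|g_{ij}|\,h_j ,\qquad v\in C\cap V_i .
\]
Apply Brouwer's theorem to $h\mapsto(h+\Phi h)/\|h+\Phi h\|_1$ on the simplex. It gives a nonzero $h\ge0$ and $\mu\ge0$ with $\Phi h=\mu h$. If $v\to v'$ inside $C$ and $h(v')>0$, then $\mu h(v)>0$. Hence $h\gg0$, and the first bound in \eqref{eq:rowcol} gives $\mu\ge\Lambda_C>r$.

Choose $\gamma\in(r/\mu,1)$. For $v\in C\cap V_i$, take $\g$ attaining $(\Phi h)(v)$, and let $k_v^+=(\g,x)$ with
\[
x_i=h(v),\qquad x_j=\gamma\sgn(g_{ij})h_j\quad\text{for } j\in N_C(\g)\setminus\{i\}.
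\]
Put $A^+=\sum_{v\in C}A_{k_v^+}$. In coordinate $v$ of $A^+$, the term from $k_v^+$ has coefficient $\gamma\mu-r>0$ and base $h(v)$. Every other term has base $\gamma h(v)$.

We can therefore choose $p_0>0$ so that, in each coordinate $v$ of $A^\pm(\pm p_0)$, the term from $k_v^\pm$ exceeds the sum of the absolute values of the other terms. By the ordering of the bases, this implies
\begin{equation}
A^+(p)\gg0\ \text{ for }p\ge p_0,\qquad A^-(p)\gg0\ \text{ for }p\le-p_0 .
\label{eq:ends}
\end{equation}

\medskip
\noindent\emph{Step 3. Reduction to finitely many patterns on a geometric grid.}

Each combination from Step 1 remains $\gg0$ on a neighborhood of its exponent. Compactness and a partition of unity give a finite list $K$ of patterns $k=(\g^k,x^k)$ and continuous functions $\alpha_k\ge0$ such that
\begin{equation}
\sum_{k\in K}\alpha_k(p)A_k(p)\gg0\qquad\text{for }|p|\le p_0 .
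\label{eq:middle}
\end{equation}
Append the patterns $k_v^\pm$ to $K$, with $\alpha_k=0$.

Inequality \eqref{eq:middle} survives small changes in the nonzero coordinates of the $x^k$. So does \eqref{eq:ends}, because it follows from finitely many strict inequalities: the ordering of the bases and the domination at $\pm p_0$. By taking $q>1$ close to $1$ and rounding, we may assume that every nonzero $|x_i^k|$ equals $q^{m_{ki}}$ for an integer $m_{ki}$.

Put $X=q^p$ and $Y=q^{p_0}$. From now on we regard $\alpha_k$ and $A_k$ as functions of $X$. Each coordinate of $A_k$ is then a real multiple of an integer power of $X$.

\medskip
\noindent\emph{Step 4. There are nonzero Laurent polynomials $F_k$ with nonnegative coefficients such that each coordinate of $Q=\sum_{k\in K}F_kA_k$ has nonnegative coefficients.}

Approximate $\sqrt{\alpha_k}$ uniformly on $[1/Y,Y]$ by polynomials $f_k$, and take $\delta>0$ small. By \eqref{eq:middle}, we can arrange that $R=\sum_k(f_k^2+\delta)A_k\gg0$ on $[1/Y,Y]$. By continuity, $R\gg0$ on $[1/Y_2,Y_2]$ for some $Y_2>Y$. Fix $Y_1\in(Y,Y_2)$. For a positive integer $s$, set
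\[
Q=R+(X/Y_1)^{s}A^++(XY_1)^{-s}A^- .
\]
We claim that $Q\gg0$ on $(0,\infty)$ when $s$ is large.
\begin{itemize}
\item On $[1,Y]$, both added terms tend to zero uniformly.
\item On $[Y,Y_2]$, the first added term is positive and the second tends to zero uniformly.
\item On $[Y_2,\infty)$, each coordinate of $A^+$ is a Laurent polynomial with positive values. Hence there are constants $D,D'>0$ with $|R|+|A^-|\le DX^{D'}A^+$ there, coordinatewise. For large $s$ we have $(X/Y_1)^s>DX^{D'}$ throughout this interval, while $(XY_1)^{-s}\le1$.
\end{itemize}
The argument on $(0,1]$ is the same, with $X$ replaced by $1/X$ and with $A^+$ and $A^-$ exchanged. This proves the claim. Collecting terms, $Q=\sum_kF_kA_k$, where each $F_k$ and each coordinate of $Q$ is a Laurent polynomial that is positive on $(0,\infty)$.

We now use P\'olya's theorem \citep[Theorem 56]{hlp}: if a real homogeneous polynomial $f(X_1,X_2)$ is positive on $\R_+^2\setminus\{0\}$, then its product with any sufficiently high power of $X_1+X_2$ has nonnegative coefficients. A Laurent polynomial that is positive on $(0,\infty)$ has positive lowest and highest coefficients. After division by its lowest power of $X$ and homogenization, it satisfies P\'olya's hypothesis. Multiplying all the $F_k$, and hence $Q$, by one high power of $1+X$ completes the step.

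\medskip
\noindent\emph{Step 5. The environment.}

Write $F_k=\sum_\ell\pi_{k\ell}X^\ell$ and $Z=\sum_{k,\ell}\pi_{k\ell}$. Nature draws $(k,\ell)$ with probability $\pi_{k\ell}/Z$, and independently a uniform sign $\sigma\in\{-1,1\}$. The network is $\g^k$, and agent $i$'s type is
\[
t_i=\big(v_i(\g^k),\ \sigma q^\ell x_i^k\big).
\]
There are finitely many types. Let $\xi(t)$ be the second component of type $t$. Then $\xi\ne0$.

Consider a type $t=(v,\pm q^m)$ of agent $i$. It arises from the pairs $(k,\ell)$ with $v_i(\g^k)=v$, $x_i^k\ne0$, and $\ell+m_{ki}=m$, and from exactly one sign for each pair. Summing over these pairs,
\[
P(t)\Big(\frac{(B\xi)(t)}{\xi(t)}-r\Big)
=\frac1{2Z}\sum\pi_{k\ell}\Big(\frac{(\g^kx^k)_i}{x_i^k}-r\Big).
\]
By \eqref{eq:surplus}, the sum on the right is the coefficient of $X^m$ in coordinate $v$ of $Q$. It is nonnegative by Step 4. Hence $\xi(t)(B\xi)(t)\ge r\,\xi(t)^2$. This also holds when $\xi(t)=0$, so $B$ amplifies at rate $r$. We conclude that $\sup\chi(B)=\Lambda$.

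\medskip
\noindent\textbf{Remaining assertions.} Suppose $B\ge0$. If $B$ amplifies at rate $r$ with vector $x$, then $B|x|\ge r|x|$, so $\rho(B)\ge r$. A Perron eigenvector gives the converse. Thus $\chi(B)=\rho(B)$.

Finally, let $\hat P$ have full support on $\G$, and take any environment, with marginal $P_\G$. Choose $\delta\in(0,1)$ with $\delta P_\G\le\hat P$. With probability $\delta$, run the given environment. Otherwise draw the network from $(\hat P-\delta P_\G)/(1-\delta)$ and reveal it to everyone, using new type labels. The resulting environment has marginal $\hat P$. Its belief operator is block diagonal with $B$ as one block, so $\chi$ does not decrease. \qed

\subsection*{Proof of Theorem \ref{thm:main}}

Parts (i) and (iii), and the convergence in (ii), follow from Lemma \ref{lem:one} and Theorem \ref{thm:dual}. It remains to prove the equivalence in (ii). For an environment $E$, let $a^E=(I-\kappa B)^{-1}\one$. By Lemma \ref{lem:one}, the representation holds in $E$ exactly when $a^E\ge0$.

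Suppose that \eqref{eq:lp} has a solution. The map $a\mapsto\one+\kappa Ba$ sends the nonempty box
\[
\{a\in\R^S:\ \underline a(v(t))\le a(t)\le\overline a(v(t))\text{ for all }t\}
\]
into itself. Its iterates converge to $a^E$, because $|\kappa|\rho(B)<1$. Hence $a^E$ lies in the box and is nonnegative.

Conversely, suppose that $a^E\ge0$ for all $E$. Then also $a^E=\one+\kappa Ba^E\le\one$. Let $\underline a(v)$ and $\overline a(v)$ be the infimum and supremum of $a^E(t)$ over all environments and all types with view $v$. We verify \eqref{eq:lp} by attaching a rare type with prescribed beliefs, in the spirit of \citet{lipman}.

Fix $\g$ and $i$. For each $j\ne i$, choose an environment $E_j$ and a type $t_j$ in it with view $v_j(\g)$. Give these environments disjoint type labels. Form a new environment as follows. With probability $1-\varepsilon$, run one of the $E_j$, chosen uniformly. With probability $\varepsilon$, the network is $\g$, each $j\ne i$ has type $t_j$, and $i$ has a new type $t^*$.

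As $\varepsilon\to0$, the belief operator converges to a matrix $B_0$. On the old types, $B_0$ is block diagonal with the operators of the $E_j$ as blocks. Its column $t^*$ is zero, and its row $t^*$ has entry $g_{ij}$ at $t_j$. Thus $I-\kappa B_0$ is invertible. By continuity of the inverse, the solution at $t^*$ converges to
\[
1+\kappa\sum_{j\ne i}g_{ij}\,a^{E_j}(t_j).
\]
This number therefore lies between $\underline a(v_i(\g))$ and $\overline a(v_i(\g))$. Let each $a^{E_j}(t_j)$ approach $\overline a(v_j(\g))$, and then let each approach $\underline a(v_j(\g))$. This gives the two inequalities in \eqref{eq:lp}. \qed

\subsection*{Proof of Theorem \ref{thm:subs}}

Put $H=I+|\kappa|B$. The equilibria are the solutions of
\begin{equation}
a\ge0,\qquad Ha-c^{-1}b\ge0,\qquad a\cdot(Ha-c^{-1}b)=0 .
\label{eq:lcp}
\end{equation}
Say that $H$ \emph{reverses} $x$ if $x(t)(Hx)(t)\le0$ for all $t$. A real square matrix that reverses no nonzero vector is a $P$-matrix, and then \eqref{eq:lcp} has exactly one solution for every $b$ \citep[Theorems 3.3.4 and 3.3.7]{cps}. Our $H$ reverses a nonzero vector exactly when $-B$ amplifies at rate $1/|\kappa|$. Note that $-B$ is the belief operator for the signed family $-\G$.

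(i) By Theorem \ref{thm:dual}, $\chi(-B)\le\Lambda^-<1/|\kappa|$. Hence the equilibrium exists and is unique. It satisfies $(I-\kappa B_J)a_J=c^{-1}b_J$.

We claim that every eigenvalue of $-B_J$ has real part at most $\Lambda^-$. Grouping types by strongly connected components makes $-B_J$ block triangular. The diagonal block of a component that is not a class is zero. Let $A$ be the block of a class $C$, and let $y(u)=e^{uA}y(0)$, extended by zero outside $J\cap S_C$. Define a norm by $\|y\|^p=\sum_{t\in S_C}P(t)w(v(t))|y(t)|^p$. Inequality \eqref{eq:key} for the family $-\G$ gives
\[
\frac{d}{du}\|y(u)\|^p\le p\,\nu_C(p,w)\,\|y(u)\|^p .
\]
Thus $\|e^{uA}\|\le e^{u\nu_C(p,w)}$ for $u\ge0$, and the eigenvalues of $A$ have real part at most $\nu_C(p,w)$. Taking the infimum over $p$ and $w$ proves the claim.

All eigenvalues of $\kappa B_J-I$ therefore have negative real part. Hence $(I-\kappa B_J)^{-1}=\int_0^\infty e^{-u}e^{u\kappa B_J}\,du$, which gives \eqref{eq:borel}.

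(ii) Theorem \ref{thm:dual} gives an environment with the required marginal in which $H$ reverses some $x\ne0$. Let $x^-=(-x)^+$, and set $b=c\min\{Hx^+,Hx^-\}$ coordinatewise. Then $b\ge0$, because $H\ge0$. Moreover,
\[
Hx^+-c^{-1}b=(Hx)^+,\qquad Hx^--c^{-1}b=(Hx)^- .
\]
Since $H$ reverses $x$, both $x^+$ and $x^-$ solve \eqref{eq:lcp}. They are distinct. \qed

\section*{Appendix B. Proofs of Lemmas and Propositions}

\subsection*{Proof of Lemma \ref{lem:one}}

Let $f\ge0$ be a nonzero left eigenvector of $B$ for the eigenvalue $\rho=\rho(B)$. Then $f\cdot\kappa^sB^s\one=(\kappa\rho)^sf\cdot\one$, so convergence requires $|\kappa|\rho<1$.

Conversely, if $|\kappa|\rho<1$, the series converges to the solution of $a=c^{-1}\one+\kappa Ba$. This solution is an equilibrium exactly when it is nonnegative. Any two equilibria satisfy $|a-a'|\le|\kappa|B|a-a'|$, and iterating gives $a=a'$.

If $\kappa\rho\ge1$, an equilibrium would satisfy $f\cdot a\ge c^{-1}f\cdot\one+\kappa\rho\,f\cdot a>f\cdot a$, which is impossible. \qed

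\subsection*{Proof of Lemma \ref{lem:bounds}}

(i) Use the weights $wh^{-p}$ in \eqref{eq:nu} and substitute $x_i=h_iy_i$. The denominator becomes $\sum_iw_i|y_i|^p$. The numerator is at most $\sum_{i,j}w_i|g_{ij}|(h_j/h_i)|y_i|^{p-1}|y_j|$. The first assertion now follows from Young's inequality,
\[
|y_i|^{p-1}|y_j|\le\Big(1-\frac1p\Big)|y_i|^p+\frac1p|y_j|^p .
\]
For \eqref{eq:rowcol}, let $p\to\infty$ with $w=1$, and let $p\to1$ with $h=1$.

(ii) For nonnegative networks we may restrict \eqref{eq:nu} to $x\ge0$. Normalize the denominator to one and substitute $x_i=e^{y_i}z_i^\theta$. This gives \eqref{eq:convex}. Each summand is concave in $z$. For fixed $z$, it is either zero or the exponential of an affine function of $(\theta,y)$. Sums and maxima preserve convexity. \qed

\subsection*{Proof of Proposition \ref{prop:example}}

Views with a zero row have no outgoing arrows. Write $(i,j)$ for the view of an ordinary agent $i$ who links to $j$. Funnels give an arrow $(i,j)\to(j,l)$ for all distinct $i,j,l$. Given $(i,j)$ and $(i',j')$, choose $l\notin\{i,j,i'\}$ and $l'\notin\{j,l,i',j'\}$, which is possible because $n\ge5$. Then
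\[
(i,j)\to(j,l)\to(l,l')\to(l',i')\to(i',j').
\]
Every hub view has an arrow from an ordinary view and an arrow to one. The ordinary and hub views thus form the only class.

The expression \eqref{eq:convex} is convex in $y$ and invariant under relabeling. Averaging $y$ over all permutations of the agents therefore does not increase it. We may assume that $y$ takes one value on ordinary views and one on hub views. Let $h=e^{y_{\rm hub}-y_{\rm ord}}$. By concavity, the maximizing $z$ may be taken to be constant across leaves and constant across tips.

A funnel with mass $z$ on its center gives $m^\theta(1-z)^{1-\theta}z^\theta$. The maximum of this is $m^\theta\eta(\theta)$, for every $h$.

A fan with mass $z_0$ on the root, $z_1$ on the hub, and total mass $z_2$ on the tips gives
\[
h\,z_0^{1-\theta}z_1^\theta+h^{-1}d^{1-\theta}z_1^{1-\theta}z_2^\theta .
\]
Let $\psi=\sqrt{d^{1-\theta}\eta(\theta)}$. At $(z_0,z_1,z_2)=(\frac{1-\theta}2,\frac12,\frac\theta2)$ the expression equals
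\[
\tfrac12\big[h(1-\theta)^{1-\theta}+h^{-1}d^{1-\theta}\theta^\theta\big]\ge\psi .
\]
For $h=\psi/(1-\theta)^{1-\theta}$ and any $z$, it equals
\[
\psi\Big[\Big(\frac{z_0}{1-\theta}\Big)^{1-\theta}z_1^\theta+z_1^{1-\theta}\Big(\frac{z_2}\theta\Big)^\theta\Big]
\le\psi\big[z_0+\theta z_1+(1-\theta)z_1+z_2\big]=\psi .
\]
So the minimum over $h$ of the maximum over fans is $\psi$. \qed

\subsection*{Proof of Proposition \ref{prop:end}}

Let $r=\sqrt{M/2}$. Both terms of $L(1/2)$ equal $r$. Since $\eta\ge1/2$, the first term exceeds $r$ for $\theta>1/2$, and the second exceeds $r$ for $\theta<1/2$. Hence $\Lambda=r$. By Lemma \ref{lem:one} and Theorem \ref{thm:dual}, it suffices to show that some environment has $\rho(B)=r$ if and only if $M$ is a power of two.

\medskip
\noindent\textbf{Necessity.} Suppose that $Bx=rx$ with $x\ge0$ and $x\ne0$. Then $x$ vanishes on types with a zero row. It is positive on some ordinary type, because hubs link only to ordinary agents. Write $x_i=x(t_i)$. Let $w_i=1/M$ for a hub and $w_i=1$ otherwise. The random variable $\sum_iw_ix_i\big(rx_i-(\g x)_i\big)$ has mean zero. Using $4r^2=2M$, it equals
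\[
r\sum_{\text{leaves }l}\Big(x_l-\frac{x_{\rm center}}{2r}\Big)^2
\]
in a funnel, and
\[
r\Big(x_{\rm root}-\frac{x_{\rm hub}}{2r}\Big)^2+r\sum_{\text{tips }l}\Big(x_l-\frac{x_{\rm hub}}{2rM}\Big)^2
\]
in a fan. All these squares must vanish in every state of positive probability. Thus $x_{\rm center}=\sqrt{2M}\,x_l$ for each leaf $l$, and $x_l=x_{\rm root}/M$ for each tip $l$.

An ordinary type $t$ with $x(t)>0$ has $(Bx)(t)>0$, so it is a leaf or a root with positive probability. Hence some ordinary type has value $\sqrt{2M}\,x(t)$ or $x(t)/M$. Repeating this, we eventually revisit a type. So $(2M)^{\alpha/2}=M^\beta$ for nonnegative integers $\alpha,\beta$ that are not both zero. Then $\alpha\ge1$ and $2^\alpha=M^{2\beta-\alpha}$, which forces $M$ to be a power of two.

\medskip
\noindent\textbf{Sufficiency.} Let $M=2^s$, and put $q=\sqrt2$, $\alpha=s+1$, and $\beta=2s$. Then $m=2^\alpha$, $d=2^\beta$, $2r=q^\alpha$, and $M=q^\beta$. In a funnel, give each leaf the value $1$ and the center $q^\alpha$. In a fan, give each tip the value $1$, the root $q^\beta$, and the hub $q^{\alpha+\beta}$. All other agents have value zero. For these values $x$, the quantity $(\g x)_i/x_i-r$ equals $r$ for leaves and roots, $-r$ for centers and tips, and $0$ for hubs.

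The polynomials
\[
F_{\rm funnel}=\frac{X^\beta-2^\beta}{X-2},\qquad F_{\rm fan}=\frac{X^\alpha-2^\alpha}{X-2}
\]
have positive coefficients. Draw a shape and a level $\ell$ with probability proportional to the coefficient of $X^\ell$ in that shape's polynomial. Assign labels uniformly, multiply all values by $q^\ell$, and tell each agent her row and her value $\xi$.

Clearly $(B\xi)(t)=r\xi(t)$ for hubs and for types with a zero row. For an ordinary type with value $q^j$, the uniform labeling makes $(B\xi)(t)/\xi(t)-r$ proportional to the coefficient of $X^j$ in
\[
r\,F_{\rm funnel}\cdot(2^\alpha-X^\alpha)+r\,F_{\rm fan}\cdot(X^\beta-2^\beta).
\]
This polynomial is zero. Thus $B\xi=r\xi$, and $\rho(B)=r$. \qed

\subsection*{Proof of Proposition \ref{prop:first}}

Only finitely many rows occur in $\G$. For small $\varepsilon$, a perturbed row therefore determines the original row and, if it is nonzero, the multiplier. It suffices to consider such $\varepsilon$.

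A prior on an $\varepsilon$-perturbation defines an environment for $\G$ whose types are the perturbed rows. Let $B$ be its belief operator, and let $B'$ be that of the perturbed game. Then $0\le B'\le(1+\varepsilon)B$, so $\rho(B')\le(1+\varepsilon)\Lambda$ by Theorem \ref{thm:dual}. Lemma \ref{lem:one} gives the first assertion.

If $\kappa\Lambda>1$, take an environment with $\kappa\rho(B)>1$. Choose distinct numbers $f(t)\in[1,1+\varepsilon]$ for $t\in S$, and in each state multiply row $i$ by $f(t_i)$. This defines a prior on an $\varepsilon$-perturbation under which each nonzero row reveals exactly the agent's original type. Types with a zero row give zero rows of the belief operator, so deleting them does not change the spectral radius. On the remaining types, the first-order belief operator is $\operatorname{diag}(f)B\ge B$. Its spectral radius exceeds $1/\kappa$, and Lemma \ref{lem:one} shows that there is no equilibrium. \qed

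\subsection*{Proof of Proposition \ref{prop:hard}}

Let the graph have vertices $1,\dots,m$ and adjacency matrix $\Gamma$. The agents are $0$ and $j,j',j''$ for $1\le j\le m$. Every network contains the links $0\to j$ for all $j$, and the links $j'\to l''$ whenever $\Gamma_{jl}=1$. Network number $j$ also contains $j\to j'$ and $j''\to0$. Let $\pi_j$ be its prior probability.

Agents $0$ and $j'$ have one type each and hold the prior belief. Agents $j$ and $j''$ have a nonzero row only in network $j$. Delete the types with a zero row, and identify the others with their agents. The remaining nonzero entries of $B$ are among
\[
B(0,j)=\pi_j,\qquad B(j,j')=1,\qquad B(j',l'')=\Gamma_{jl}\pi_l,\qquad B(l'',0)=1 .
\]
This matrix is block cyclic with four layers, one of which is $\{0\}$. Hence
\[
\rho(B)^4=B^4(0,0)=\sum_{j,l}\Gamma_{jl}\pi_j\pi_l .
\]
The theorem of \citet{ms} states that the maximum of this quadratic form over probability vectors is $1-1/\omega$. Computing $\omega$ is NP-hard. \qed

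\end{document}
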